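\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Spectral Dichotomy for Omega-Regular Verification of Linear Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which linear dynamics admit automatic almost-sure $\omega$-regular verification. We consider systems $X_{t+1}=AX_t+W_t$ with non-degenerate Gaussian noise, observed through half-spaces. Call $A$ \emph{tame} if each eigenvalue of modulus at least one has a positive real power, and each eigenvalue of modulus one is semisimple. For tame matrices we give a decision procedure that works in every dimension and needs neither templates nor discretisation. It covers stable systems, random walks with or without drift, and unstable systems without irrational rotation, in any combination. Its core is a finite graph that describes which states of an automaton recur along a transient random walk. For every other matrix, we prove that verification is undecidable for one fixed system made of finitely many independent copies, and that no effectively checkable class of certificates is complete for that system. This applies in particular to double integrators and to oscillators with an irrational angle.
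\keywords{Probabilistic model checking \and Linear stochastic systems \and $\omega$-regular verification \and Decidability \and Random walks}
\end{abstract}

\section{Introduction}

Linear dynamics with additive Gaussian noise form the basic model of stochastic control and time-series analysis. They describe autoregressive processes, random walks, noisy integrators and oscillators, and linear plants under linear feedback. Long-run requirements on these systems, such as eventually remaining in a safe region or serving every recurring request, are naturally $\omega$-regular. On finite Markov chains, graph analysis decides whether such a requirement holds almost surely~\cite{CY}. On continuous and unbounded state spaces, the available methods are abstractions~\cite{survey} and proof certificates.

Abate, Giacobbe and Roy~\cite{AGR} introduced Streett supermartingales as certificates for $\omega$-regular properties, and asked for which processes and properties they are complete. Later work produced complete proof rules for Markov chains~\cite{KU,AGIR}. These results guarantee that a certificate exists as a mathematical object. They do not guarantee that it can be found, and synthesis remains relative to a template. The question behind this programme is on which systems $\omega$-regular verification can be fully automated. To our knowledge, it was unanswered even for a Gaussian random walk in three dimensions.

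That case already shows the difficulty. Gaussian noise gives positive probability to every finite sequence of feasible observations, so the problem lies entirely in which patterns recur. The walk in $\R^3$ visits each of the tubes
\[
T_1=\{|x_2|<1,\ |x_3|<1\},\qquad T_2=\{|x_1|<1,\ |x_3|<1\}
\]
infinitely often. Yet it travels from $T_1$ to $T_2$ inside the half-space $x_1+x_2>0$ only finitely often. At distance $2^k$ from the origin a visit to a tube has probability of order $1/k$, which is not summable, while two visits in close succession have probability of order $1/k^2$, which is. An automaton can detect this difference, so a decision procedure must account for it.

We answer the question for linear Gaussian systems with linear observations. Our contribution has three parts.
\begin{description}
\item[Decidability] We decide almost-sure $\omega$-regular verification for all tame matrices. The procedure uses linear algebra, linear programming and strongly connected components.
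\item[Undecidability] We show that every matrix that is not tame leads to undecidability once finitely many independent copies of the system are observed together. There are no guards, switches or control inputs in these systems.
\item[Certificates] We conclude that tameness is exactly the condition under which all these finite ensembles admit a sound, complete and effectively checkable proof rule.
\end{description}
All proofs are in the appendix.

\section{Linear Stochastic Systems and the Dichotomy}

A \emph{linear stochastic system} $\mathcal M$ is a process
\begin{equation}
X_{t+1}=AX_t+W_t,\qquad X_0=x_0,
\end{equation}
where $A$ and $x_0$ are rational, and the $W_t$ are i.i.d.\ Gaussian vectors with rational mean and rational positive definite covariance. We write $\mathcal M^N$ for the system made of $N$ independent copies of $\mathcal M$.

A \emph{specification} consists of observables and an automaton. The observables are non-constant affine functions $f_1,\dots,f_m$ with real algebraic coefficients. The \emph{letter} of a state $x$ is the vector in $\{-,+\}^m$ that records which $f_i(x)$ are positive. The automaton is a deterministic Streett automaton over these letters. It has pairs of sets of states, and it accepts a run if, for each pair, the first set is visited finitely often or the second infinitely often. Every $\omega$-regular property, and hence every LTL formula, can be given in this form. The \emph{verification problem} asks whether the sequence of letters of $(X_t)$ is accepted with probability one.

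\begin{definition}
A matrix is \emph{tame} if $\lambda/|\lambda|$ is a root of unity for every eigenvalue with $|\lambda|\ge1$, and all Jordan blocks of eigenvalues with $|\lambda|=1$ have size one.
\end{definition}

\begin{theorem}[Dichotomy]\label{thm:main}
\begin{enumerate}
\item The verification problem is decidable for linear stochastic systems whose matrix is tame.
\item If the matrix of $\mathcal M$ is not tame, then there is an $N$ such that the set of specifications that $\mathcal M^N$ satisfies almost surely is not recursively enumerable.
\end{enumerate}
\end{theorem}

Copies of a tame system are tame. Thus verification is decidable for all $\mathcal M^N$ if and only if the matrix of $\mathcal M$ is tame. Table~\ref{tab} lists examples.

\begin{table}
\centering
\caption{Verification for finite ensembles of some standard systems.}\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
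\toprule
Dynamics & Matrix & Verification\\\midrule
Stable & spectral radius $<1$ & decidable\\
Random walk, with any drift & identity & decidable\\
Real unstable & $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ & decidable\\[3pt]
Double integrator & $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ & undecidable\\[3pt]
Oscillator & $\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$ & undecidable\\[3pt]
Unstable spiral & $\left(\begin{smallmatrix}2&-1\\1&2\end{smallmatrix}\right)$ & undecidable\\\bottomrule
\end{tabular}
\end{table}

Call a proof rule \emph{effective} if its certificates are finite objects whose validity can be checked by an algorithm. The specifications provable in such a rule are recursively enumerable. Conversely, a run of a decision procedure is itself a certificate. This gives the following consequence.

\begin{corollary}[Certificates]
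Every $\mathcal M^N$ has a sound and complete effective proof rule for almost-sure $\omega$-regular properties if and only if the matrix of $\mathcal M$ is tame.
\end{corollary}

In particular, no effectively checkable family of supermartingale templates is complete for ensembles of double integrators, even if the degrees and the numbers of pieces are unbounded.

\section{Deciding Tame Systems}

We first remove the components that escape to infinity in a fixed direction. A \emph{reduced system} is a process $Z_n=(S_n,U_n)$, with $S_n\in\R^d$, such that
\begin{equation}\label{eq:red}
S_{n+1}=S_n+W^S_n,\qquad U_{n+1}=\Lambda U_n+W^U_n .
\end{equation}
Here $\Lambda$ has spectral radius less than one, and the $W_n=(W^S_n,W^U_n)$ are i.i.d., centred and non-degenerate Gaussian. The observables have the form $f_i=\ell_i(S)+m_i(U)+c_i$, and we require that the linear forms $\ell_i$ have rank at least three. The automaton reads the letters of $Z_1,Z_2,\dots$

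\begin{proposition}[Reduction]\label{prop:red}
From a tame system and a specification one can compute finitely many reduced systems with specifications, such that the following are equivalent:
\begin{enumerate}
\item the original specification holds almost surely;
\item each reduced specification holds almost surely from every initial state of its system and of its automaton.
\end{enumerate}
\end{proposition}

Fix a reduced system and a specification. The kernels of the non-zero forms $\ell_i$ are the \emph{hyperplanes}, and their intersections are the \emph{flats}. The hyperplanes cut $\R^d$ into \emph{faces}, the relatively open cones on which each $\ell_i$ has a constant sign. Faces of codimension $0$, $1$ and $2$ are called \emph{chambers}, \emph{walls} and \emph{ridges}. Two faces are \emph{adjacent} if one lies in the closure of the other.

Let $\Gamma$ be the set of letters realised on a non-empty open set of states. For a face $F$, let $\Gamma_F$ consist of the letters of $\Gamma$ that agree with the sign of $\ell_i$ on $F$ whenever that sign is non-zero. These are the letters that can be seen near $F$ and far from its boundary.

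An \emph{$F$-class} is a bottom strongly connected component (BSCC) of the automaton restricted to the letters $\Gamma_F$. A \emph{node} is a pair $(C,K)$ of a chamber $C$ and a $C$-class $K$.

\begin{definition}
Let $F$ be a wall or a ridge. An \emph{$F$-passage} leads from a node $(C,K)$ to a node $(C',K')$ if $C$ and $C'$ are adjacent to $F$, and $K'$ is contained in an $F$-class that is reachable from $K$ by a word over $\Gamma_F$. The passage \emph{carries} the states that lie on a $\Gamma_F$-path from $K$ to $K'$.

The graph $\mathcal G$ on the nodes has two kinds of edges.
\begin{enumerate}
\item \emph{Wall edges} are all the $F$-passages of walls $F$. A node is \emph{bottom} if it lies in a BSCC of the graph of wall edges. For a ridge $F$, a node is \emph{$F$-bottom} if its chamber is adjacent to $F$ and it lies in a BSCC of the graph formed by the passages of the walls adjacent to $F$.
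\item \emph{Ridge edges} are the $F$-passages of ridges $F$ whose two ends are $F$-bottom and whose source is bottom.
\end{enumerate}
\end{definition}

The definition reflects three rates. At distance $2^k$ from the origin, the walk meets a given wall with constant probability. It meets a ridge with probability of order $1/k$, and a face of higher codimension with exponentially small probability.

A visit to a wall or ridge lasts long enough to drive the automaton into a class of that face. On its way to and from a ridge, the walk winds around it many times, so both ends of a ridge edge are $F$-bottom. Visits to ridges are also far enough apart for the wall edges to reach a BSCC in between, so the source of a ridge edge is bottom.

\begin{theorem}[Recurrent States]\label{thm:graph}
From any initial states of a reduced system and its automaton, there is almost surely a BSCC $\mathcal X$ of $\mathcal G$ such that the automaton states visited infinitely often are exactly those carried by the edges of $\mathcal X$. Every BSCC of $\mathcal G$ arises in this way with positive probability from suitable initial states.
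\end{theorem}

The decision procedure follows. For each reduced instance of Proposition~\ref{prop:red}, enumerate the faces and letters by linear programming, and build $\mathcal G$. Then check that, for each BSCC, the set of carried states satisfies all Streett pairs. This proves part~1 of Theorem~\ref{thm:main}. The procedure never uses the covariance matrix, so the verdict is the same for all non-degenerate noise levels.

\begin{example}
Consider the tubes of the introduction. Let the automaton raise a flag on visiting $T_1$ and lower it on leaving the half-space $x_1+x_2>0$. A ridge edge at the positive $x_1$-axis raises the flag. Wall edges can lower the flag but cannot raise it, so it is down in every bottom node. No ridge edge at the $x_2$-axis therefore starts with the flag raised. Hence $T_2$ is entered with the flag raised only finitely often. \qed
\end{example}

\section{Undecidability Beyond Tame Systems}

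A matrix can fail to be tame in two ways, and each supports computation by a different mechanism. In both cases we construct a regular set of finite words, and the specification says that these words begin at only finitely many positions. A finite prefix can imitate any feasible pattern, so the computation has to be carried out in the tail of the trajectory.

\begin{theorem}[Integrators]\label{thm:int}
If the matrix of $\mathcal M$ has a Jordan block of size at least two at a root of unity, then the specifications that $\mathcal M^{20}$ satisfies almost surely are not recursively enumerable.
\end{theorem}

Here positions store counters. The automaton cannot control the velocities, but it can watch that they stay small. The remaining drift is charged to an error budget, which is stored in another position.

\begin{theorem}[Rotations]\label{thm:rot}
If the matrix of $\mathcal M$ has an eigenvalue $\lambda$ with $|\lambda|\ge1$ such that $\lambda/|\lambda|$ is not a root of unity, then for some $N$ the specifications that $\mathcal M^N$ satisfies almost surely are not recursively enumerable.
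\end{theorem}

Here the noise selects a tuple of planar vectors, which then rotate almost rigidly by an angle $\theta$. Comparing their directions lets the automaton check products of real numbers. To recognise integers, we use that only rational numbers multiply two independent elements of $\theta\mathbb Z+2\pi\mathbb Z$ back into this group. Baker's theorem makes this test robust, and Hilbert's tenth problem completes the reduction.

Theorems~\ref{thm:int} and~\ref{thm:rot} together give part~2 of Theorem~\ref{thm:main}.

\section{Related Work}

Streett supermartingales~\cite{AGR} have been extended to quantitative properties~\cite{AGR25,HMSZ} and to weaker non-negativity requirements~\cite{TQZ}. Kura and Unno~\cite{KU} showed that they are incomplete, and gave complete distribution-valued certificates. Abate et al.~\cite{AGIR} reduced completeness for $\omega$-regular properties to completeness for termination. These works concern much larger classes of processes than ours, but they do not yield decision procedures. Theorem~\ref{thm:main} locates, among linear systems, where a complete rule can be made effective.

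The closest work on the same model is by Kordabad et al.~\cite{KMMS}. They relate almost-sure reachability in linear systems with additive noise to the system matrices, and study the form of the certificates. We treat all $\omega$-regular properties of arbitrary, possibly unbounded, polyhedra. Svore\v{n}ov\'a et al.~\cite{Svo} use abstraction refinement for temporal logic control of stochastic linear systems. Decisiveness~\cite{BBBC} is a general sufficient condition for finite reasoning about stochastic systems, whereas our analysis addresses transient behaviour directly. Gamarnik~\cite{Gam} proved undecidability for random walks in an orthant whose steps depend on the current face. Our dynamics are the same everywhere.

Without noise, model checking linear dynamical systems contains the Skolem and Positivity problems~\cite{KKOW}. Our results show that noise changes the picture in both directions. It makes all stable systems decidable. On the other hand, prefix-independent properties of diagonalisable systems are decidable without noise~\cite{AKKOW}, and Theorem~\ref{thm:rot} makes them undecidable with it.

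Our proofs use several known ideas. The analysis of BSCCs comes from finite Markov chains~\cite{CY}, and its iteration over time scales resembles the hierarchy of cycles of Freidlin and Wentzell~\cite{FW}. Last-exit decompositions go back to Dvoretzky and Erd\H{o}s~\cite{DE}, and the recurrence of tubes is an instance of Wiener's test~\cite{IM}. Simulating counters by constrained velocities is familiar from hybrid systems~\cite{AMP}. Karimov et al.~\cite{Multi} reduced Hilbert's tenth problem to multiple reachability from a semialgebraic set of initial points. The role of non-quadratic numbers in defining arithmetic appears in work of Hieronymi~\cite{Hie}.

\section{Conclusion}

We have characterised by a spectral condition the linear Gaussian dynamics for which almost-sure $\omega$-regular verification is decidable on all finite ensembles. The same condition characterises the existence of complete effective certificates.

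The dichotomy allows several copies of a system, so it does not settle each individual non-tame system of small dimension. It also relies on linear observables and non-degenerate noise. Polynomial observables, quantitative thresholds and the synthesis of feedback gains are natural next questions.

\appendix
\section{Detailed Proofs}

\subsection{Proof of Proposition~\ref{prop:red}}

Choose $h\ge1$ such that all eigenvalues of $A^h$ of modulus at least one are positive reals. The blocks $(X_{ht-h+1},\dots,X_{ht})$, for $t\ge1$, form a linear system with non-degenerate Gaussian noise. Its matrix has the same Jordan blocks at non-zero eigenvalues as $A^h$. Let the automaton consume the letter of $X_0$ in advance and then read $h$ letters at a time, remembering which states it passed in the last block. We may thus assume $h=1$.

Let $Q_0$ be the set of automaton states reachable by letters that are realised on non-empty open sets. Each $X_t$ with $t\ge1$ has a positive density given the past. So $Q_0$ is the set of states reached with positive probability.

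After a real algebraic affine change of coordinates, $X_t=(P_t,\,S_t+tb,\,U_t)$. Here $(S,U)$ has the form~\eqref{eq:red}, and $P_{t+1}=A_uP_t+W^P_t$ with centred noise and all eigenvalues of $A_u$ greater than one. Write
\[
f_i(X_t)=\pi_i(P_t)+t\,\ell_i(b)+\ell_i(S_t)+m_i(U_t)+c_i ,
\]
and call $i$ \emph{escaping} if $\pi_i\ne0$ or $\ell_i(b)\neq0$.

Almost surely $P_t=A_u^t\Xi+O(\log t)$, where $\Xi=P_0+\sum_{j\ge0}A_u^{-j-1}W_j^P$ is a non-degenerate Gaussian vector. Expand $\pi_i(A_u^t\xi)$ as a sum of terms $\lambda^tt^j\pi_{i,\lambda,j}(\xi)$. If $\pi_i\neq0$, let $\pi_i^*$ be the non-zero form with the lexicographically largest $(\lambda,j)$. Almost surely, the sign of an escaping observable is eventually that of $\pi_i^*(\Xi)$ if $\pi_i\ne0$, and that of $\ell_i(b)$ otherwise. Let $\Theta$ be the set of sign vectors obtained in this way from vectors $\xi$ with all $\pi_i^*(\xi)\ne0$. It is finite and computable.

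We use the following observation. Let $\sigma\in\Theta$, $\varepsilon>0$, and a bounded set of values of $(S,U)$ be given. We can add a large multiple of $b$ to $S$ and choose a non-empty open set of values of $P$ such that, from these states, the escaping signs equal $\sigma$ at all times with probability above $1-\varepsilon$. Indeed, take $\xi$ realising $\sigma$. Replace it by $A_u^T\xi$ with $T$ large, so that on a neighbourhood of this vector the leading terms dominate at all times $t\geq0$. Then scale this neighbourhood by a large factor. Neither change affects the non-escaping observables.

For each $\sigma\in\Theta$, the reduced instance consists of $(S,U)$, the non-escaping observables, and the automaton on $Q_0$ with the escaping signs fixed to $\sigma$. By the observation, $Q_0$ is closed under the letters of this instance. To meet the rank condition, append three independent random walks whose signs are observed but ignored.

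Suppose that all reduced instances hold almost surely. For each time $t$ and each $\sigma$, the probability of rejection with escaping signs $\sigma$ from $t$ onwards is then zero. Hence the original specification holds almost surely.

Conversely, suppose that a reduced instance is violated with positive probability from an automaton state $q\in Q_0$. For some $\varepsilon>0$, there is then a bounded set of values of $Z_1$, of positive Lebesgue measure, from which violation has probability at least $2\varepsilon$. Apply the observation to this set. The original system reaches $q$ and then moves into the resulting set of states with positive probability. From there it violates the specification with probability at least $\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:graph}}

\paragraph{Conventions.}
Constants depend only on the instance, and $p$ denotes a positive constant that may change from line to line. Choose Euclidean coordinates in which $\|\Lambda\|<1$ and $S$ has standard normal increments. Realise $W_n$ as a linear function of the increment on $[n,n+1]$ of a standard Brownian motion $\mathbf B$, whose first $d$ coordinates $B$ satisfy $B_n=S_n$. The state of the system and automaton at a real stopping time $T$ means their state at $\lceil T\rceil$.

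We use these standard facts~\cite{MP}.
\begin{enumerate}
\item[(B1)] Put $g(r)=r$ in dimension one and $g(r)=\log r$ in dimension two. From $g(|B|)=y$, the value $y_+>y$ is reached before $y_-<y$ with probability $(y-y_-)/(y_+-y_-)$. In dimension three, radius $r$ is ever reached from radius $r'>r$ with probability $r/r'$.
\item[(B2)] The first hitting point of a sphere has bounded density with respect to the uniform distribution if $B$ starts within half the radius from the centre. In the plane, the same holds from beyond twice the radius.
\item[(B3)] Planar Brownian motion, killed at radius $R\ge2$, spends expected time $O(r^2\log R)$ in the concentric disc of radius $r\ge1$.
\item[(B4)] The time to move a distance $r$, divided by $r^2$, has exponentially small tails at $0$ and at $\infty$. On a bounded time interval, Brownian motion follows any continuous path from its starting point to any accuracy with positive probability.
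\end{enumerate}

The \emph{local system} at a wall or ridge $F$ is obtained by projecting $S$ orthogonally along the span of $F$, and freezing the signs of the observables with $\ell_i\ne0$ on $F$. It has the form~\eqref{eq:red} with $d=1$ or $d=2$, and its letters are $\Gamma_F$. Its chambers and walls correspond to those whose closure contains $F$. It produces the same letters as the original system while $S$ is on the same side as $F$ of every hyperplane not containing $F$, at a distance much larger than $1+|U|$. The definitions and lemmas below apply to local systems too.

For each face $F$, fix a word $w_F\in\Gamma_F^*$ that leads from every automaton state into an $F$-class. It can be built by treating the states one after another, since classes are closed. We also need three elementary Gaussian estimates.
\begin{enumerate}
\item[(G1)] From a bounded set of states, a fixed word over $\Gamma$ is read next with probability at least $p$. The last state can be required to lie in a given non-empty open set that realises the last letter.
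\item[(G2)] The \emph{$U$-pattern} of $w_C$, for a chamber $C$, is its restriction to the observables with $\ell_i=0$. If it occurs while all letters lie in $\Gamma_C$, then $w_C$ is read. From $|U|\le v$, where $v\ge2$, the process $U$ is in the unit ball after $O(\log v)$ steps with probability at least $p$. So the probability that a window of $n$ steps has $|U|\le v$ throughout and misses this pattern is $O(e^{-pn/\log v})$.
\item[(G3)] Let $\mathbb D$ be the unit ball. Then $\Pr(Z_n\in\mathbb D)=O(n^{-d/2})$ from any $Z_0$, and $\Pr(Z_n\in\mathbb D)\ge pn^{-d/2}$ if $|Z_0|^2\le n$.
\end{enumerate}
For (G3), note that the covariance of $Z_n$ is comparable to $\operatorname{diag}(nI,I)$. Indeed, the standard deviation of $x\cdot S_n+u\cdot U_n$ is $\sqrt n|x|+O(|u|)$, and the last increment alone makes it at least $p(|x|+|u|)$.

\begin{lemma}[Recurrence]\label{lem:rec}
Let $d\in\{1,2\}$ and $w\in\Gamma^*$. There is $\alpha\in(0,1]$ such that, if $|Z_0|\le L<R$ and $L$ is large, then the probability that $w$ is not read before $|S|$ exceeds $R$ is $O\big((g(L)/g(R))^\alpha+1/L\big)$.
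\end{lemma}
\begin{proof}
Start from $|Z_0|\le r$ with $r$ large. Count the visits to $\mathbb D$ during $[r^2,2r^2]$ if $d=1$, and during $[r^2,r^3]$ if $d=2$. By (G3), the count has mean at least $p\,g(r)$ and second moment $O(g(r)^2)$. So there is a visit with probability at least $p$, and by (G1) the word $w$ is read just after it with probability at least $p$.

Put $r_0=L$. Let $r_{i+1}=\lambda r_i$ with $\lambda$ a large constant if $d=1$, and $r_{i+1}=r_i^2$ if $d=2$. Let $\sigma_i$ be the first time at which $|Z|>r_i$. If $|Z_{\sigma_i}|\le2r_i$, then by the first paragraph and (B4), $w$ is read before $\sigma_{i+1}$ with probability at least $p$.

The event $|Z_{\sigma_i}|>2r_i$ needs an increment with $|W_n|>r_i$ before $\sigma_i$. Since $E\sigma_i=O(r_i^2)$, it has probability $O(1/r_i)$. Finally, at least $p\log(g(R)/g(L))-O(1)$ of the radii $r_i$ lie below $R$. \qed
\end{proof}

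\paragraph{Faults.}
Fix an $\alpha$ that works for $w_F$ in every local system, and put $a=\alpha/16$. Let $\eta(x)$ be the distance from $x$ to the hyperplanes. Let $\rho(x)$ be its distance to the flats of codimension two, with $\rho=\eta$ if $d=1$. Evaluating these at $S_n$, call the time $n$
\begin{itemize}
\item \emph{deep} if $\eta\ge\rho^{1-a}$, and \emph{shallow} if $\eta\le\rho^a$;
\item \emph{quiet} if $|U_n|\le\rho^{a/2}$;
\item \emph{settled} if it is deep and quiet, and the automaton is in a class $K$ of the current chamber $C$. We then call $(C,K)$ the current node.
\end{itemize}
A \emph{jump} occurs at $n$ if $\mathbf B$ oscillates by more than $\rho^{a/4}$ on $[n,n+1]$. Suppose that $\rho$ is large. Then, without a jump, a quiet time is followed by a quiet time. At a quiet time that is not shallow, the letter lies in $\Gamma_C$, and the chamber does not change in the next step unless there is a jump.

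A \emph{touch} begins at the first shallow time after a deep time, and ends at the next deep time. If it begins at $x$ with $\rho=\rho(x)$ large, exactly one hyperplane passes within $p\rho$ of $x$, and this determines a wall $F$. The touch is \emph{good} if it has no jump, stays within $\rho^{1-a/4}$ of $x$, and reads a word in
\[
\Gamma_F^*\,w_F\,\Gamma_F^*\,w_{C'}\,\Gamma_{C'}^*,
\]
where $C'$ is the chamber in which it ends. A \emph{fault} is a jump or a touch that is not good.

The definitions give the following property.
\begin{enumerate}
\item[($*$)] Suppose that a stretch starts at a settled time, that $\rho$ stays large in it, and that no fault begins in it. Then all its deep times are settled, and the node changes only across touches. Each completed touch follows a wall edge, which carries all automaton states visited since the preceding deep time, as well as the whole class of its source.
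\end{enumerate}

\begin{lemma}[Faults]\label{lem:fault}
Let $L$ be large and $|S_0|\le R$. The probability that, before $|B|$ reaches $R$, a fault begins at a quiet time with $\rho\ge L$ is $O(L^{-2a}\log R)$ if $d\ge2$, and $O(R^2L^{-9})$ if $d=1$.
\end{lemma}
\begin{proof}
A jump has conditional probability $O(\rho^{-9})$. For $d=1$ there are no touches with $\rho\geq L$, and the expected time is $O(R^2)$, so the bound follows.

Let $d\ge2$, and consider a touch that begins at a quiet time. By (B4) and (G2), the following hold except with probability smaller than any power of $1/\rho$:
\begin{itemize}
\item the touch has no jump and lasts at most $\rho^{2-a}$ steps;
\item it stays within $\rho^{1-a/4}$ of its starting point;
\item each of its windows of $\rho^{1/2}$ steps contains the $U$-pattern of every $w_{C'}$.
\end{itemize}
Its letters are then those of the local system at $F$. Apply Lemma~\ref{lem:rec} with radii $\rho^{1/4}$ and $\rho^{1/2}$. Except with probability $O(\rho^{-4a})$, the word $w_F$ is read before the distance to the wall exceeds $\rho^{1/2}$. In the last $\rho^{1/2}$ steps of the touch that distance is at least $\rho^{1-a}/2$. So these steps come after $w_F$ and contain $w_{C'}$. The touch is therefore good with probability $1-O(\rho^{-4a})$.

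Each touch starts with a time interval during which $B$ stays within $\rho^{1-a}/4$ of its starting point. These intervals are disjoint, and their conditional expected length is at least $p\rho^{2-2a}$. Let $\tau$ be the time at which $|B|$ reaches $2R$. The expected number of faults in question, jumps included, is then at most a constant times
\[
E\int_0^\tau \mathbf 1[\rho(B_t)\ge L/2]\;\rho(B_t)^{-2-2a}\,dt .
\]
Apply (B3) transversally to each flat of codimension two, and sum over dyadic ranges of $\rho$. This gives $O(L^{-2a}\log R)$. \qed
\end{proof}

\paragraph{Following the edges.}
If $F$ is a ridge, the \emph{local component} of an $F$-bottom node is its BSCC in the graph of passages of the walls adjacent to $F$. If $F$ is a wall, the local component of a node is the node itself. In the local system at $F$, a stretch as in ($*$) cannot leave a local component. All automaton states in the classes of a local component are mutually reachable by words over $\Gamma_F$.

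\begin{lemma}[Passages]\label{lem:pass}
Fix an edge of $\mathcal G$ through a wall or ridge $F$, and a state $q$ that it carries. There are $p,\lambda>0$ with the following property. Start the local system at $F$ at a settled time, in the local component of the source, with $y=g(|S|)$ large. With probability at least $p$, within $\lambda\,g^{-1}(2y)^2$ steps, it visits $q$ and then reaches a settled time in the local component of the target with $g(|S|)\ge y/2$.
\end{lemma}
\begin{proof}
A \emph{stage at level $z$} starts at a settled time with $g(|S|)=z+O(z^{1/4})$. It runs until $g(|B|)$ leaves $(\sqrt z,z_+)$, where $z_+$ is $2z$ or $z^2$. By Lemma~\ref{lem:fault} and (B2), except with probability $O(z^{-1/2})$, the stage has no fault and ends at a settled time at the level of the barrier that it reached. Fix a large constant $y_0$.

\emph{Descent.} The first stage has $z=y$ and $z_+=2y$. By (B1), it reaches level $\sqrt y$ without a fault with probability at least $1/3$. The later stages have $z_+=z^2$, and each reaches $\sqrt z$ without a fault with probability $1-O(z^{-1/2})$. So with probability at least $1/4$ we reach a settled time at a level between $y_0$ and $y_0^2$, still in the local component of the source. The state $Z$ is now bounded. By (G1), with probability at least $p$ the automaton next visits $q$ and enters the $F$-class that contains the target class $K'$, with $Z$ still bounded. It never leaves this $F$-class. Restart time at this point.

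\emph{Ascent.} From any state in $\mathbb D$, by (G1), we can reach in at most $m=O(1)$ steps a settled time at level $y_0$ whose node is the target. Now use stages with $z_+=2z$. Each reaches $2z$ without a fault with probability $\frac12(1-O(z^{-1/2}))$. Hence, with probability at least $p/y$, we reach a settled time at a level in $[y,2y)$ without a fault and without returning to $\mathbb D$. The node is then in the local component of the target.

\emph{Last exit.} Put $T=g^{-1}(y)^2$. For $n\le T$, let $E_n$ be the event that $Z_n\in\mathbb D$, that an ascent starts at time $n$ and succeeds, and that $Z$ avoids $\mathbb D$ for another $T$ steps. By (B4), the last requirement costs a constant factor. By (G3),
\[
\sum_{n\le T}\Pr(E_n)\ \ge\ \frac py\sum_{n\le T}\Pr(Z_n\in\mathbb D)\ \ge\ p .
\]
At most $m+1$ of the events $E_n$ occur together. So one of them occurs with probability at least $p$.

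The stages of the descent and ascent stay within radius $g^{-1}(2y)$, and the ascent starts by time $T$. By (B4), for large $\lambda$ the time bound fails with probability less than half the success probability. \qed
\end{proof}

Fix a small $\varepsilon>0$. Call a settled time \emph{central at scale $R$} if $3R/4\le|S|\le5R/4$ and $\eta(S)\ge\varepsilon R$. We choose $\varepsilon$ so that, for $d\ge2$ and from any point of norm $R$, the position of $B$ after first moving a distance $R/5$ has $\eta\ge2\varepsilon R$ with probability at least $1/2$.

\begin{lemma}[Steering]\label{lem:steer}
Let $d\ge2$. Fix a path of edges with at most one ridge edge, and with none if $d=2$. For each edge fix a state that it carries. Start at the first node of the path, at a central time at a large scale $R$. Consider the event that the process visits these states and then leaves the shell $R/2<|x|<2R$ for the first time, through the outer sphere, at a settled time with the last node of the path. It has probability at least $p$ if the path has no ridge edge, and at least $p/\log R$ otherwise.
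\end{lemma}
\begin{proof}
By (B4), scaling and compactness, we can move within a chamber and the shell between any two regions with $\eta\geq pR$, with probability bounded below. Jumps are negligible, so such moves preserve the node. It suffices to treat one edge.

For a wall edge, move to distance about $\delta R$ from its wall $F$, keeping distance $pR$ from the other hyperplanes and the boundary of the shell. Lemma~\ref{lem:pass} then takes $O(\delta^2R^2)$ steps. If the constant $\delta$ is small, (B4) shows that the local and original systems agree during this time, except with probability much smaller than the success probability. The passage ends at distance of order $\delta R$ from the wall.

For a ridge edge, move in the same way to distance $\delta R$ from its ridge $F$. Put $r=R^{1/10}$, and let $B^\perp$ be the planar component of $B$ transversal to $F$. By (B1), $B^\perp$ reaches radius $r$ before radius $2\delta R$ with probability $\log2/\log(2\delta R/r)$. By the Markov property, the probability that it does so only after time $t=\lambda\delta^2R^2$ is at most
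\[
\frac{E\big[\mathbf 1[\,|B^\perp|<2\delta R\text{ on }[0,t]\,]\;\log(2\delta R/|B^\perp_t|)\big]}{\log(2\delta R/r)} .
\]
The numerator is scale invariant, and it tends to zero as $\lambda\to\infty$ by the Cauchy--Schwarz inequality. Fix $\lambda$ large and then $\delta$ small. The component of $B$ along $F$ is independent of $B^\perp$. So with probability at least $p/\log R$ we reach distance $r$ from $F$ while keeping distance $pR$ from all hyperplanes not containing $F$.

By Lemma~\ref{lem:fault} and (B2), a fault or an unsettled endpoint has probability $O(R^{-a/10}\log R)$, which is negligible. We are thus in the local component of the source. Lemma~\ref{lem:pass}, with $y\approx\log r$, takes $O(R^{2/5})$ steps and ends at distance at least about $r^{1/2}$ from $F$.

By (B1), with probability at least $p$, $B$ then moves a distance $\delta R$ without coming within $r^{1/4}$ of $F$. By (B2), we may also require that it ends with $\eta\ge pR$. Faults are again negligible. The node is now in the local component of the target, and wall edges lead from it to the target. \qed
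\end{proof}

\paragraph{Epochs.}
We return to the original system, where $d\geq3$. Let $T_k$ be the time at which $|B|$ first reaches $2^k$. \emph{Epoch $k$} is the interval $[T_k,T_{k+1}]$. Put $L_k=2^{\sqrt k}$ and $R_k=2^k/k^5$.

We list six conditions whose failure probabilities are summable in $k$. Each is estimated on the event that the preceding conditions hold at the indices involved.

\medskip\noindent
\textbf{(E1)} \emph{We have $T_{k+1}\le8^k$, and the following hold up to time $8^k$. The motion $\mathbf B$ oscillates by at most $k$ on unit intervals, and $|U|=O(k)$. Each window of $k^3$ steps contains the $U$-pattern of every $w_C$. Each stretch that stays within $2^{3k/4}$ of a flat of codimension two has diameter at most $2^{0.9k}$.}

This follows from (B4), (G2) and union bounds. For the last assertion, such a stretch lasts at most $2^{1.6k}$ steps. Consequently, in epoch $k$, every time with $\rho\ge L_k$ is quiet, and it is settled if it is deep.

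\medskip\noindent
\textbf{(E2)} \emph{We have $\eta(B_{T_k})\ge2^k/k^2$. During epoch $k$, $B$ keeps distance $2^k/k^4$ from all flats of codimension three.}

By (B2) and (B1), this fails with probability $O(k^{-2})$. Consequently, suppose that $B$ is within $2^{3k/4}$ of a flat of codimension two during epoch $k$. Then the hyperplanes within $3R_k$ of $B$ are exactly those containing this flat. They determine a ridge $F$, and within distance $2R_k$ the system agrees with the local system at $F$.

\medskip\noindent
\textbf{(E3)} \emph{No fault begins in epoch $k$ at a time with $\rho\ge L_k$.}

By Lemma~\ref{lem:fault}, this fails with probability $O(kL_k^{-2a})$.

\medskip
If $\rho(B)\le2L_k$ at some time in epoch $k$, an \emph{episode} begins at the first such time. It lasts until $B$ has moved a distance $R_k$, and it has an associated ridge $F$. By (E2) at $k+1$, it ends within the epoch.

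By (B1), from a point $x$ in epoch $k$, the probability of reaching $\rho\le2L_k$ in the rest of the epoch is $O(k^{-1}\log(2^{k+2}/\rho(x)))$. Averaging over $B_{T_k}$ by (B2) gives
\begin{equation}\label{eq:episode}
\Pr(\text{episode in epoch }k\mid\text{the past at }T_{k-1})=O(1/k).
\end{equation}

\noindent
\textbf{(E4)} \emph{If epoch $k$ has an episode, then $w_F$ is read during it, and it ends with $\eta\ge R_k/k^2$. Afterwards $\rho>2L_k$ for the rest of the epoch, and the next $\lceil k^{1/4}\rceil$ epochs have no episode.}

Condition on the start of the episode. By Lemma~\ref{lem:rec} with radii $3L_k$ and $2^{k/2}$, together with (E1), the word $w_F$ is missed with probability $O(k^{-\alpha/2})$. By (B2), the endpoint condition fails with probability $O(k^{-2})$. The rest of the epoch and each following epoch contribute $O(k^{-1}\log k)$, by the bound preceding~\eqref{eq:episode} and (E2). Multiplying by~\eqref{eq:episode} gives a summable bound.

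\medskip
A \emph{crossing} at a flat of codimension two begins when the distance to that flat equals $2^{k/2}$. It ends when this distance next equals $2^{k/4}$ or $2^{3k/4}$. The next crossing begins at the next return to $2^{k/2}$.

\medskip\noindent
\textbf{(E5)} \emph{Each crossing in epoch $k$ contains a settled time whose node is $F$-bottom, where $F$ is the nearby ridge.}

By (B1), each crossing has probability at least $p$ of being the last at its flat in the epoch. So the expected number of crossings is $O(1)$. By (E1) and (E2), a crossing takes place in the local system at $F$. It contains at least $k/4-1$ successive steps in which the distance to the flat is halved or doubled.

In each such step, with probability at least $1/2$, the first transversal displacement by a fifth of that distance gives a central time of the local system, unless (E1) fails. Lemma~\ref{lem:steer} then leads to an $F$-bottom node with probability at least $p$. Thus (E5) fails with probability $O(e^{-pk})$.

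\medskip\noindent
\textbf{(E6)} \emph{The node is bottom at one of the times $T_{k+1},\dots,T_{k+\lceil k^{1/8}\rceil}$.}

By the same argument in the original system, each epoch ends at a bottom node with conditional probability at least $p$, unless (E1) fails. So (E6) fails with probability $O(e^{-pk^{1/8}})$.

\paragraph{The run eventually follows $\mathcal G$.}
By the Borel--Cantelli lemma, (E1)--(E6) almost surely hold for all large $k$. Outside episodes, ($*$) shows that the nodes follow wall edges.

Consider an episode at $F$ in a late epoch $k$. By (E4) and (E6), epoch $k-1$ has no episode, and the node is bottom from $T_{k-1}$ until the episode begins. By (E5), the last crossing before the episode contains a settled time with an $F$-bottom node $(C,K)$, which is therefore also bottom. From that time until the episode begins, $B$ stays within $2^{3k/4}$ of the flat. So by (E1) and (E2), all letters from that time to the end of the episode lie in $\Gamma_F$. They include $w_F$, by (E4).

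After the last time in the episode with $\rho\le2L_k$, there is another complete crossing within the episode. It makes the node $F$-bottom, and by ($*$) the node remains so. The episode ends at a settled time, with some node $(C',K')$. Since $w_F$ has been read, $K'$ lies in an $F$-class reachable from $K$. Thus $(C,K)\to(C',K')$ is a ridge edge, and it carries all states visited in between.

Hence, from some time on, the run follows a path in $\mathcal G$ and visits only states carried by the edges of that path.

\paragraph{Every reachable edge recurs.}
Let $\mathcal B$ be a BSCC of the graph of wall edges, and let $\mathcal K$ be the set of $k$ such that the node at $T_k$ lies in $\mathcal B$. We use L\'evy's conditional Borel--Cantelli lemma~\cite{Dur}. It states that adapted events occur infinitely often if and only if their conditional probabilities have an infinite sum, up to a null set.

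We claim that, almost surely, if $\mathcal K$ is infinite then $\sum_{k\in\mathcal K}1/k=\infty$. Suppose that the sum is finite. Apply the lemma to even and odd $k$ separately, using~\eqref{eq:episode}. It shows that, for large $k\in\mathcal K$, epoch $k+1$ has no episode. If a large $k\in\mathcal K$ had an episode, then $k-1\in\mathcal K$ by the analysis above, which is a contradiction. So large elements of $\mathcal K$ have no episode, and their successors lie in $\mathcal K$. Then $\mathcal K$ is finite or cofinite, and the finite sum forces it to be finite. This proves the claim.

Now let $k\in\mathcal K$ be large. With conditional probability at least $1/3$, the first displacement by $2^k/5$ after $T_k$ ends at a central time, with no fault and no episode. The node is then still in $\mathcal B$. By Lemma~\ref{lem:steer}, any fixed path from $\mathcal B$ with at most one ridge edge is then completed by $T_{k+1}$ with probability at least $p/k$, visiting any chosen carried states. If $\mathcal K$ is infinite, the claim and L\'evy's lemma show that this happens infinitely often.

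By (E6), some $\mathcal B$ has infinite $\mathcal K$. Let $\mathcal X$ be the set of nodes reachable from $\mathcal B$ in $\mathcal G$. Ridge edges start at bottom nodes, so we can argue by induction on the number of ridge edges. Every BSCC of wall edges inside $\mathcal X$ is occupied at infinitely many times $T_k$, and every state carried by an edge of $\mathcal X$ is visited infinitely often.

The run eventually follows $\mathcal G$ and returns to $\mathcal B$ infinitely often. So it eventually stays in $\mathcal X$, and $\mathcal B$ is reachable from every node of $\mathcal X$. Thus $\mathcal X$ is a BSCC of $\mathcal G$, and the recurring states are exactly those carried by its edges.

\paragraph{Every BSCC occurs.}
A BSCC $\mathcal X$ of $\mathcal G$ contains a bottom node $(C,K)$. Start with the automaton in $K$, with $U_0=0$, and with $S_0=2^{k_0}x$ for a fixed unit vector $x\in C$. The estimates above hold uniformly in $k_0$, and their sum over $k\ge k_0$ tends to zero as $k_0\to\infty$. So for large $k_0$, with positive probability, (E1)--(E6) hold for all $k\ge k_0$. The node is bottom until the first episode. The run therefore follows $\mathcal G$ from the start and stays in $\mathcal X$. \qed

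\subsection{Proof of Theorem~\ref{thm:int}}

The difference of two copies of $\mathcal M$ starts at zero and has centred noise. Some power $A^h$ has a Jordan block of size at least two at the eigenvalue $1$. Hence there are independent linear forms $y,v$ with $y\circ A^h=y+v$ and $v\circ A^h=v$. Let the automaton inspect only the multiples of $h$. From $\mathcal M^{20}$ we obtain ten independent copies of
\[
y_{t+1}=y_t+v_t+w_t,\qquad v_{t+1}=v_t+w'_t,\qquad y_0=v_0=0,
\]
with centred non-degenerate Gaussian noise. We call $y$ a position and write $\dot y$ for its velocity $v$. Eight positions form two \emph{banks} $(u,c_1,c_2,\beta)$, and the other two are $d_1,d_2$.

Take a two-counter machine started with empty counters. Its halting problem is undecidable and recursively enumerable~\cite{Minsky}. A finite word is a \emph{run word} if it can be divided into phases, with consecutive phases sharing an endpoint, as follows. Each phase executes one instruction, starting with the initial instruction and ending in the halting state. The banks take turns being active. Unprimed names refer to the active bank, and primed names to the other.
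\begin{enumerate}
\item At the start of the first phase, $|c_1|,|c_2|<\beta$.
\item Throughout each phase, $|\dot u|,|\dot c_1|,|\dot c_2|<\dot\beta$.
\item At the end of each phase, $|d_1|,|d_2|<\beta<u/100$. The instruction treats counter $j$ as zero if $c_j<u/2$, and prescribes updates $e_1,e_2\in\{-1,0,1\}$. We require
\[
|u'-u|<\beta,\qquad |c_j'-c_j-e_ju|<\beta,\qquad \beta'>5\beta .
\]
\end{enumerate}
Run words form a regular language over finitely many linear observables. The specification says that only finitely many positions begin a run word. We show that it holds almost surely if and only if the machine does not halt.

\paragraph{Late run words imply halting.}
Each $d_j$ has density $O(T^{-3/2})$ at time $T$. By Borel--Cantelli, almost surely $\max(|d_1|,|d_2|)\ge T^{0.9}$ at all large times $T$. Also, almost surely, for large $T$ all partial sums of the $w_t$ up to time $T$ are at most $T^{0.6}$ in absolute value.

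Consider a run word that begins late, and let $u_0$ be the initial value of $u$. We show by induction that each phase starts with $(u,c_1,c_2)$ within $\beta$ of $(u_0,n_1u_0,n_2u_0)$ in every coordinate, where $n_1,n_2$ are the true counter values. This holds initially by condition~1.

During a phase that ends at time $T$, condition~2 shows that each coordinate changes by at most the increase of $\beta$ plus $4T^{0.6}$. At the end, $\beta>T^{0.9}$, so the error is at most $2\beta$. Since $\beta<u/100$, the zero tests are correct. The other bank then has error at most $5\beta<\beta'$, which completes the induction. So the machine halts.

\paragraph{Halting implies recurring run words.}
Suppose that the machine halts after $n$ steps. Choose $C^1$ paths for the ten positions on $[0,n+1]$, starting with zero value and derivative, with phase $i$ on $[i,i+1]$. In phase $i$, the active bank has $(u,c_1,c_2)=(1,n_1,n_2)$, and $\beta$ grows with positive derivative from $100^{i-n-3}$ to twice that value. The other bank moves to its next values, and $d_1=d_2=0$. All inequalities then hold strictly.

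By Donsker's theorem, $(T^{-3/2}y_{\lfloor\tau T\rfloor},T^{-1/2}v_{\lfloor\tau T\rfloor})$ converges in law to $(\int_0^\tau V,\,V_\tau)$, where $V$ is a non-degenerate Brownian motion. This limit is uniformly close to our paths with positive probability. The inequalities are homogeneous, and they compare positions only with positions and velocities only with velocities. So a run word begins at time $T$ with probability bounded below for large $T$. By Fatou's lemma, with positive probability this happens for infinitely many $T$. \qed

\subsection{Proof of Theorem~\ref{thm:rot}}

Write $\lambda=|\lambda|e^{i\theta}$ with $\theta=2\pi\omega$ and $\omega\in(0,1)$ irrational. Apply a left eigenvector of $A$ to differences of pairs of copies. This gives any number of independent complex \emph{registers}
\[
Z_{t+1}=\lambda Z_t+W_t,\qquad Z_0=0,
\]
whose noise is centred and non-degenerate in $\C=\R^2$. Real-linear forms in the registers are observables.

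A \emph{test} is a formula built from strict homogeneous real-linear inequalities on $\C^k$, with rational coefficients, using $\wedge$, $\vee$, next ($\mathsf X$) and until ($\mathsf U$). If a sequence satisfies a test, a finite prefix witnesses this.

\begin{lemma}[Transfer]\label{lem:transfer}
For all $k$ and $D$ there is an $N$ with the following property. Let $\chi$ be a test. Let $O\subseteq\C^k$ be defined by strict rational polynomial inequalities of degree at most $D$, which include that all real coordinates lie in $(-1,1)$. One can compute a specification on $N$ registers that is violated with positive probability if and only if $(e^{in\theta}z)_{n\ge0}$ satisfies $\chi$ for some $z\in O$.
\end{lemma}
\begin{proof}
Besides $k$ primary registers, we use a unit register $Z^0$, two tolerance registers $E$ and $E'$, and twenty auxiliary registers. For each non-constant monomial $\mu$ of degree at most $D$ in the real coordinates of $\C^k$, we use three more: one whose real part we call $m_\mu$, and two called $G_\mu$ and $G'_\mu$. Fix a factorisation $\mu=\mu'x$ with $x$ a coordinate. Put $m_1=\Re Z^0$ and $\|Z\|=|\Re Z|+|\Im Z|$.

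A finite word is \emph{marked} if it satisfies the following conditions.
\begin{enumerate}
\item At its first position, all registers have $\|\cdot\|<3m_1$, and the auxiliary ones have $\|\cdot\|<\|E'\|$. Moreover $|\Im Z^0|<\|E'\|<\|E\|$.
\item At its first position, $\|G_\mu-(m_1+ix)\|<\|E\|$ and $\|G'_\mu-(m_{\mu'}+im_\mu)\|<\|E\|$ for every $\mu$. Each inequality $\sum a_\mu\mu>0$ defining $O$ holds in the form $\sum a_\mu m_\mu>K\sum|a_\mu|\,\|E\|$, where $K$ is a large constant depending on $D$.
\item For every $\mu$, some position has $|\Im G_\mu|,|\Im G'_\mu|<\|E\|$.
\item The word witnesses $\chi$, with each atom $\ell>0$ strengthened to $\ell>\|E'\|$.
\item Every position after the first has $|\Im Z^0|>4\|E'\|$.
\end{enumerate}
Marked words form a regular language. The specification says that only finitely many positions begin a marked word.

Put $\nu_t=\sqrt t$ if $|\lambda|=1$, and $\nu_t=|\lambda|^t$ otherwise. The vector of all registers divided by $\nu_t$ is centred Gaussian, with covariance bounded above and below uniformly in $t\ge1$. By Borel--Cantelli, the following almost surely hold for large $t$. All registers are at most $\nu_t\log t$. Some auxiliary register has $\|\cdot\|\ge\nu_tt^{-1/20}$. Finally, for every register,
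\begin{equation}\label{eq:freeze}
|\lambda|^{-n}Z_{t+n}=e^{in\theta}Z_t+O(t^{1/4}\log t)\qquad(0\le n\le t^{1/4}).
\end{equation}

Suppose that a marked word begins at a late time $t$. Divide by $m_1$, let $z$ be the resulting tuple of primary registers, and put $\varepsilon=|E|$ and $\varepsilon'=|E'|$. Then $\varepsilon'\ge t^{-1/15}$, while the error in~\eqref{eq:freeze} becomes $O(t^{-1/5}\log t)=o(\varepsilon')$. By Dirichlet's theorem, some $1\le n\le10/\varepsilon'$ has $n\theta$ within $\varepsilon'$ of $2\pi\mathbb Z$. Condition~5 fails there, so~\eqref{eq:freeze} covers the whole word.

By condition~4, the exact orbit of $z$ satisfies $\chi$. The determinant $\Im(\overline{G_\mu}G'_\mu)$ is invariant under rotation, and by condition~3 it is $O(\varepsilon)$. By condition~2, $m_\mu=x\,m_{\mu'}+O(\varepsilon)$. So $m_\mu=\mu(z)+O(\varepsilon)$, with a constant depending only on $D$. For large $K$, this gives $z\in O$.

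Conversely, let the orbit of $z\in O$ satisfy $\chi$. Take $Z^0=1$, $m_\mu=\mu(z)$, $G_\mu=1+ix$ and $G'_\mu=\mu'(z)G_\mu$. Set the auxiliary registers and the remaining imaginary parts to zero. Choose $E\neq0$ small enough for condition~2. Since $\omega$ is irrational, condition~3 is met at some time. Choose a horizon that covers these times and a witness of $\chi$. Then choose $E'\ne0$ small enough for conditions~1, 4 and~5 up to that horizon.

The exact orbit of this point now gives a marked word through finitely many strict inequalities, and so does every nearby finite sequence. The registers divided by $\nu_t$ lie in a small ball around this point with probability bounded below. By Fatou's lemma, this happens infinitely often with positive probability. By~\eqref{eq:freeze}, all late occurrences begin marked words. \qed
\end{proof}

We use two published results. First, there are $k_0$ and $D_0$ such that the existence of a zero in positive integers, for integer polynomials $P$ in $k_0$ variables of degree at most $D_0$, is undecidable~\cite{Jones}. It is recursively enumerable.

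Second, there is an integer $\beta\ge1$ such that
\begin{equation}\label{eq:baker}
|R(\omega)|\ge H^{-\beta}
\end{equation}
for every non-zero $R\in\mathbb Z[X]$ of degree at most two whose coefficients are bounded by $H\ge2$. Indeed, $e^{i\theta}$ is algebraic, so $\omega$ is transcendental by the Gelfond--Schneider theorem. For a root $\xi$ of $R$, the number $2\pi i(\omega-\xi)=\log e^{i\theta}-2\xi\log(-1)$ is then a non-zero linear form in two fixed logarithms of algebraic numbers. Baker's theorem~\cite[Theorem~3.1]{Baker} bounds such a form below by a fixed negative power of the height of its algebraic coefficients, when these have bounded degree. Multiplying over the roots gives~\eqref{eq:baker}.

\paragraph{The encoding.}
Put $b=2\beta+1$ and $c=2b\beta+D_0+3$. Given $P$, we use real parameters $s,u,w$ and $u_j,w_j$ for $1\le j\le k_0$, stored as real parts of primary registers. They are subject to
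\begin{gather*}
0<s<s_0,\qquad s^2<u<2s^2,\qquad -s<w<-s^b,\qquad 0<u_j<s,\qquad |w_j|<s,\\
|u_jw-w_ju|<s^c,\qquad |P(u_1/u,\dots,u_{k_0}/u)|<1/2 .
\end{gather*}
Here $s_0$ is a small rational, computable from the coefficients of $P$, that makes the estimates below valid. Consider the arcs
\[
J=(-s^b,s^b),\qquad I_0=(-3u/4,3u/4),\qquad I(x)=(x-s^c,x+s^c),
\]
where $x$ ranges over $u,w,u_j,w_j$.

For each endpoint $e$ of these arcs, take a primary register $z_e$ and require that $2z_e$ be within $s^{c+1}$ of the Taylor polynomial of degree $c+1$ of $\exp(-ie)$. Then $\arg z_e=-e+O(s^{c+1})$. After clearing denominators, all these requirements define a set $O$ as in Lemma~\ref{lem:transfer}, with $k$ and $D$ independent of $P$.

For an arc $I=(e,e')$, put
\[
\mathrm{in}(I)\equiv \Im z_e>0\wedge\Im z_{e'}<0,\qquad
\mathrm{out}(I)\equiv \Im z_e<0\vee\Im z_{e'}>0 .
\]
At step $n$ of the orbit, these say that $n\theta$ lies in $I$, respectively outside its closure, modulo $2\pi$. This holds up to moving the endpoints by $O(s^{c+1})$. The test is
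\[
\chi\equiv\mathsf X\big[(\mathrm{out}(J)\wedge\mathrm{out}(I_0))\,\mathsf U\,\mathrm{in}(I(u))\big]\ \wedge\!\!\bigwedge_{x\in\{w,u_j,w_j\}}\!\!\mathsf X\big[\mathrm{out}(J)\,\mathsf U\,\mathrm{in}(I(x))\big].
\]
It remains to show that the orbit of some $z\in O$ satisfies $\chi$ if and only if $P$ has a zero in positive integers.

\paragraph{A successful test gives a zero.}
By Dirichlet's theorem, $\mathrm{out}(J)$ fails at some positive time $O(s^{-b})$. So $u,w,u_j,w_j$ are respectively within $2s^c$ of
\[
2\pi(q\omega-p),\quad 2\pi(q'\omega-p'),\quad 2\pi(q_j\omega-p_j),\quad 2\pi(q'_j\omega-p'_j),
\]
where $q,q',q_j,q_j'$ are the positive witnessing times, and all these integers are $O(s^{-b})$. The polynomial
\[
R(X)=(q_jX-p_j)(q'X-p')-(q'_jX-p'_j)(qX-p)
\]
has coefficients $O(s^{-2b})$ and satisfies $|R(\omega)|=O(s^c)$. Since $c>2b\beta$, the bound~\eqref{eq:baker} forces $R=0$.

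The bounds on $u$ and $w$ give $p/q<\omega<p'/q'$. Evaluating $R$ at $p/q$ therefore gives $p_j/q_j=p/q$. Moreover $\gcd(p,q)=1$. Otherwise $q/\gcd(p,q)$ would be an earlier positive time with angle in $(0,0.6u)$, contradicting $\mathrm{out}(I_0)$.

Hence $(q_j,p_j)=n_j(q,p)$ for positive integers $n_j$. It follows that $n_j=O(1/s)$ and $u_j/u=n_j+O(s^{c-3})$. So $|P(n_1,\dots,n_{k_0})|\le\frac12+O(s^{c-2-D_0})<1$, and this integer is zero.

\paragraph{A zero gives a successful test.}
Let $P(n_1,\dots,n_{k_0})=0$. Take consecutive convergents $p/q<\omega<p'/q'$ with $q<q'$ large. Put
\[
u=2\pi(q\omega-p),\quad w=2\pi(q'\omega-p'),\quad u_j=n_ju,\quad w_j=n_jw,\quad s=\sqrt{2u/3},
\]
and $z_e=\exp(-ie)/2$. The theory of continued fractions gives $|w|<u$ and $q'<2\pi/u$. It also shows that no positive time before $q$ has its angle within $u$ of zero.

The witnessing times $q,q',n_jq,n_jq'$ are $O(s^{-2})$. By~\eqref{eq:baker}, every positive time up to these has its angle at distance $\Omega(s^{2\beta})$ from zero, which exceeds $s^b$ for small $s$. Thus $\mathrm{out}(J)$ holds throughout, and $w<-s^b$. The remaining inequalities are immediate for large $q$, so $z\in O$ and its orbit satisfies $\chi$.

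By Lemma~\ref{lem:transfer}, on one fixed system $\mathcal M^{2N}$, the computed specification holds almost surely if and only if $P$ has no zero in positive integers. \qed

\end{document}
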